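\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RH}{\mathcal{R}_H}

\begin{document}

\title[The Low-Temperature MCMC theorem via time reversal]{The Low-Temperature MCMC theorem via time reversal:\\ a short proof, and the case of sparse tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Sheehan and Zadik proved that the low-temperature Metropolis chain quickly finds the maximizer of any landscape in which every other state has a noticeably better neighbor. Their proof uses canonical paths in one range of temperatures and a separate analysis of trajectories in another.

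We derive the whole theorem from one observation: in stationarity, the number of steps up the tree of better neighbors has the same law as the number of steps down it. The only other tool is Jensen's inequality, and the resulting bounds are stronger.

We also shorten their proof of the MCMC threshold for sparse tensor PCA. For the lower bound, a convexity argument replaces the second moment calculations and covers every sparsity level $\omega(1)=k=o(p)$.
\end{abstract}

\maketitle

\section{Introduction}

A common way to maximize a posterior over a large discrete set is to run a local Markov chain at low temperature. Chen, Sheehan and Zadik \cite{CSZ} gave a general condition under which this works. Their main theorem \cite[Theorem 2.3]{CSZ} asks only that each suboptimal state have one neighbor whose objective value is larger by some $\delta>0$. They used it to locate the signal-to-noise ratio at which such chains begin to solve sparse tensor PCA.

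At zero temperature the theorem is easy, because the objective never decreases and so only a limited number of gains of size $\delta$ can occur. At positive temperature the chain may lose its gains through many small downhill moves, on which the condition places no restriction. Spectral methods get around this, but their bounds diverge as the temperature goes to zero. The proof in \cite{CSZ} therefore adds a second argument for very low temperatures, which tracks the loss between consecutive gains. This suggests the following question:
\begin{quote}\centering
Can one bound the number of gains directly,\\ at all low temperatures at once, without tracking the losses?
\end{quote}

\subsection{Contributions}

\subsubsection{The general positive result}
We show that one can. Played backwards, a gain of size $\delta$ is a move that the chain almost never accepts. A stationary trajectory is as likely as its reversal, so it is exponentially unlikely to contain many gains. The same then holds from any starting state, up to a factor equal to the inverse of its stationary probability.

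This proves all three parts of \cite[Theorem 2.3]{CSZ}, in the stronger form of Theorem~\ref{thm:main}. The complete proof is Section~\ref{sec:mainproof}. It uses no canonical paths, Dirichlet forms, eigenvalues or mixing time estimates.

\subsubsection{Sparse Tensor PCA}
We also give short proofs of both sides of the threshold for this model. The larger saving is in the lower bound \cite[Theorem 3.8]{CSZ}. Its original proof estimates the maximum of the noise very precisely, by a second moment method for tensor order $t\ge3$ and a conditional one for $t=2$. We locate the maximizer of a slightly perturbed noise without estimating its value (Lemma~\ref{lem:bonus}). We do not revisit the results of \cite{CSZ} on sparse regression.

\subsection{Notation}
We write $\PP_x,\E_x$ for a chain $(X_s)_{s\ge0}$ started at $x$, and $\PP_\pi,\E_\pi$ when $X_0\sim\pi$. Logarithms are natural. In the application, limits are taken as $p\to\infty$, and ``with high probability'' means with probability $1-o(1)$.

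\section{Main Positive result}

Let $G$ be a simple graph of maximum degree $\Delta$ on a finite set $\X$ with $|\X|\ge2$. Let $H:\X\to\R$ have unique maximizer $v^*$ and range $\RH=\max H-\min H$. The Metropolis chain at inverse temperature $\beta$ moves from $x$ to each neighbor $y$ with probability
\begin{equation}\label{eq:metro}
P(x,y)=\frac1\Delta\min\bigl\{1,e^{\beta(H(y)-H(x))}\bigr\},
\end{equation}
and otherwise stays at $x$. It is reversible with respect to $\pi_\beta(x)\propto e^{\beta H(x)}$. The case $\beta=\infty$, in which improving proposals are accepted and worsening ones are rejected, is the Randomized Greedy algorithm. Let $\tau=\min\{s\ge0:X_s=v^*\}$.

\begin{assumption}\label{ass:tree}
There are $\delta>0$ and a spanning tree of $G$ rooted at $v^*$ such that $H(\mathrm{parent}(x))\ge H(x)+\delta$ for every $x\ne v^*$.
\end{assumption}

\begin{theorem}[General positive result]\label{thm:main}
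Suppose that Assumption~\ref{ass:tree} holds and that $\beta\ge\frac1\delta(\log\Delta+2)$. Then, for every starting state $x$:
\begin{enumerate}[(1)]
\item $\pi_\beta(v^*)\ge 6/7$.
\item If $T\ge32\Delta\beta\RH$, then $\PP_x(X_T=v^*)\ge2/3$.
\item If also $\beta\ge\frac2\delta\log\Delta$, then $\PP_x(X_T=v^*)\ge2/3$ for all $T\ge126\Delta\RH/\delta$. This includes $\beta=\infty$, for which the chain never leaves $v^*$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the original statement]
Theorem 2.3 of \cite{CSZ} makes the same assumptions and lets $D\ge1$ bound the diameter of the tree. It has $3/4$ in (1), and it requires $T=\omega(D\Delta(\log|\X|+\beta\RH))$ in (2). In (3) it requires $T=\omega(\Delta\RH/\delta)$ and
\[
\beta\ge\frac2\delta\Bigl(\log|\X|+\log\frac{40\RH}{\delta}\Bigr).
\]
Since $|\X|>\Delta$ and $\RH\ge\delta$, each part of Theorem~\ref{thm:main} implies the corresponding original part. In applications $|\X|$ is typically exponentially large while $\Delta$ is polynomial, so (3) now covers a much wider range of temperatures.
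\end{remark}

\section{Application: Sparse Gaussian additive model}

\subsection{The model}
Let $\omega(1)=k=o(p)$. Let $\X_{p,k}$ consist of the $N=\binom pk$ subsets of $[p]$ of size $k$, identified with their indicator vectors. In the Johnson graph $G_{p,k}$, two sets are adjacent if they differ by swapping one element.

Fix an increasing convex function $f\in C^2[0,1]$, independent of $p$, with $f(0)=0$ and $f'(z)=\Omega(z^{t-1})$ near $0$ for a constant $t\ge1$. Let $F$ be a map into $\R^d$ with $\langle F(x/\sqrt k),F(y/\sqrt k)\rangle=f(|x\cap y|/k)$ for $x,y\in\X_{p,k}$. One observes $Y=\lambda F(v^*/\sqrt k)+W$, where $\lambda>0$, the planted set $v^*$ is uniform in $\X_{p,k}$, and $W$ is an independent standard Gaussian vector. We condition on $v^*$ throughout. The Hamiltonian is
\[
H(x)=\langle F(x/\sqrt k),Y\rangle=\lambda f\bigl(m(x)/k\bigr)+g_x,
\qquad m(x)=|x\cap v^*|,\quad g_x=\langle F(x/\sqrt k),W\rangle .
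\]
Sparse $t$-tensor PCA is the case $F(v)=v^{\otimes t}$, $f(z)=z^t$, with $t\ge2$ an integer.

\subsection{The positive result}
Put $\ell_{p,k}=1$ if $k=O(\sqrt{p\log p})$, and $\ell_{p,k}=k^2/p$ if $k=\omega(\sqrt{p\log p})$. The next theorem contains both temperature ranges of \cite[Theorem 3.3]{CSZ}, with the better of the two running times.

\begin{theorem}[Sparse Gaussian Additive Model: Positive Result]\label{thm:pos}
Suppose that, for a sufficiently large constant $C=C(f,t)$,
\[
\lambda\ge C\,\frac{k^{t-1/2}}{\ell_{p,k}^{t-1}}\sqrt{\log p},\qquad
\beta\lambda\ge C\,\frac{k^t}{\ell_{p,k}^{t-1}}\log p,\qquad
T=\omega\Bigl(\frac{k^{t+1}p}{\ell_{p,k}^{t-1}}\Bigr).
\]
Then the Metropolis chain on $G_{p,k}$ with a uniformly random start satisfies $X_T=v^*$ with high probability. This includes $\beta=\infty$, for which $v^*$ is absorbing with high probability.
\end{theorem}

\subsection{The negative result}

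\begin{theorem}[Sparse Tensor PCA Model: Negative Result]\label{thm:neg}
Consider sparse $t$-tensor PCA, and suppose that
\[
\lambda=o\Bigl(\frac{1}{\sqrt{\log(p/k)}}\min\Bigl\{k^{t-\frac12},\frac{p^{t-1}}{k^{t-\frac32}}\Bigr\}\Bigr),
\qquad
\beta_0=\omega\Bigl(\lambda^{\frac1{t-1}}k^{\frac{t-2}{2(t-1)}}(\log(p/k))^{\frac{3t-2}{2(t-1)}}\Bigr).
\]
There is a deterministic $\ell\le k$ such that, with high probability, the following holds for all finite $\beta\ge\beta_0$. Every Markov chain on $G_{p,k}$ with stationary distribution $\pi_\beta$, started from $\pi_\beta(\,\cdot\mid m\le\ell)$, satisfies
\[
\PP(\tau\le N^{1/4})\le2N^{-1/4}.
\]
In particular, the hitting time of $v^*$ is $p^{\omega(1)}$.
\end{theorem}

\begin{remark}[All sparsity levels]
Theorem 3.8 of \cite{CSZ} has the same conditions on $\lambda$ and $\beta$. It also requires $k\le p^{\alpha_0}$ for a small constant $\alpha_0$ when $t=2$, and $k=o(p^{(t-2)/(t+2)})$ when $t\ge3$. The initialization is implicit there, and we have stated the one that its bottleneck argument provides.
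\end{remark}

\section{Further Comparison with Previous Work}

\subsection{Comparison with \texorpdfstring{\cite{CSZ}}{[CSZ24]}}
The original proof treats the three parts of the theorem separately. Part (1) sums over the levels of the tree. Part (2) bounds the congestion of canonical paths and invokes the theorem that converts congestion into mixing time. Part (3) counts steps to a parent with a Chernoff bound, then bounds the loss in $H$ between two such steps by a union bound over $\X$ for a conditioned chain. We keep the idea of counting steps to a parent, and obtain all three parts from that count.

In the application, we take from \cite{CSZ} the covariance computation and the truncation of the state space in Section~\ref{sec:pos}. There we replace the Hanson--Wright inequality by a one-dimensional Gaussian tail bound. The location of the bottleneck in Section~\ref{sec:neg} is also theirs, and the bottleneck method follows \cite{GZ,BWZ}.

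\subsection{Comparison with \texorpdfstring{\cite{ZC,ZS,CZ}}{[ZC23, ZS22, CZ24]} and \texorpdfstring{\cite{SD}}{[SD26]}}
Assumption~\ref{ass:tree} appears earlier as a unimodality condition in the work of Zhou and Chang \cite{ZC}, who generalize an argument of Yang, Wainwright and Jordan \cite{YWJ}. They prove the estimate \eqref{eq:mass} below. Using weighted paths, they also bound the mixing time of the lazy chain by $O(\Delta\log(1/\min\pi_\beta))$; see also \cite{ZS,CZ}. Thus the absence of $D$ from part (2) is not new.

The most direct earlier route we know to a hitting time of this order is due to Skachkov and Dorn \cite[Section 2]{SD}, who treat more general landscapes. They prove a Poincar\'e inequality for functions vanishing on the target, deduce that the killed chain contracts in $L^2$, and pass to a tail bound.

All these bounds grow linearly in $\beta$, so none of them gives part (3). Chang and Zhou \cite{CZ} obtain a bound similar in form to ours for informed samplers, through a drift condition that they do not apply to the chain \eqref{eq:metro}.

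\subsection{Origin of the tools}
Reversing a stationary trajectory is classical \cite{LP}. It underlies, for example, Peyre's proof of the Carne--Varopoulos bound \cite{Pey}. Transferring a stationary exponential moment to another start by Jensen's inequality is a case of the entropy inequality used for hydrodynamic limits \cite{KL}. Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW} use initial entropy in a related way to study optimization without mixing. In Lemma~\ref{lem:bonus}, averaging a shift over the symmetries of a convex set goes back to Anderson \cite{And} and Mudholkar \cite{Mud}.

\section{Proof of General Positive Result}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\beta<\infty$, and write $\pi=\pi_\beta$ and $\kappa=\beta\delta-\log\Delta\ge2$. Call a step an \emph{ascent} if it goes from a state to its parent, and a \emph{descent} if it goes from a state to one of its children. By \eqref{eq:metro}, an ascent has probability exactly $1/\Delta$ from every state other than $v^*$. A descent has probability at most $e^{-\beta\delta}=e^{-\kappa}/\Delta$ from every state.

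Let $A$ and $B$ count the ascents and the descents among the first $n$ steps. Reversing a trajectory exchanges these counts and, by detailed balance, preserves its probability under $\PP_\pi$. Hence
\[
A\text{ and }B\text{ have the same law under }\PP_\pi .
\]
For $n=1$ this gives $(1-\pi(v^*))/\Delta=\E_\pi A=\E_\pi B\le e^{-\kappa}/\Delta$, which proves part (1):
\begin{equation}\label{eq:mass}
\pi(v^*)\ge1-e^{-\kappa}\ge 6/7.
\end{equation}

For general $n$, we have on the one hand
\begin{equation}\label{eq:many}
\E_xA=\frac1\Delta\sum_{s<n}\PP_x(X_s\ne v^*)\ge\frac n\Delta\,\PP_x(\tau\ge n).
\end{equation}
On the other hand, each step multiplies the expectation of $e^{\kappa B}$ by at most $1+e^\kappa\cdot e^{-\kappa}/\Delta$. So Jensen's inequality and the trivial bound $\pi(x)\PP_x\le\PP_\pi$ give
\begin{equation}\label{eq:few}
\pi(x)\,e^{\kappa\E_xA}\le\pi(x)\,\E_xe^{\kappa A}\le\E_\pi e^{\kappa A}=\E_\pi e^{\kappa B}\le(1+1/\Delta)^n\le e^{n/\Delta}.
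\end{equation}
By \eqref{eq:mass} and $\beta\RH\ge\beta\delta\ge2$, we have $\log(1/\pi(x))\le\beta\RH+\log(7/6)\le2\beta\RH$. Comparing \eqref{eq:many} with \eqref{eq:few} yields
\[
\PP_x(\tau\ge n)\le\frac1\kappa+\frac{2\Delta\beta\RH}{\kappa n}\le\frac34
\qquad\text{for } n=T_0:=\Bigl\lceil\frac{8\Delta\beta\RH}{\kappa}\Bigr\rceil .
\]
This holds for every $x$, so by the Markov property
\begin{equation}\label{eq:hit}
\PP_x(\tau\ge T)\le(3/4)^{\lfloor T/T_0\rfloor}.
\end{equation}
The same trivial bound, applied at $v^*$, shows that for every $s\ge0$
\begin{equation}\label{eq:stay}
\PP_{v^*}(X_s\ne v^*)\le\frac{1-\pi(v^*)}{\pi(v^*)},
\end{equation}
which is at most $1/6$. Restarting the chain at time $\tau$, we get $\PP_x(X_T\ne v^*)\le(3/4)^7+1/6<1/3$ whenever $T\ge7T_0$. Since $\beta\RH\ge\kappa$, it suffices that $T\ge63\Delta\beta\RH/\kappa$. Part (2) follows because $\kappa\ge2$, and part (3) follows because there $\kappa\ge\beta\delta/2$.

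Finally, if $\beta=\infty$ then $H(X_s)$ never decreases. So $v^*$ is absorbing and $A\le\RH/\delta$, and \eqref{eq:many} gives
\begin{equation}\label{eq:greedy}
\PP_x(X_T\ne v^*)\le\PP_x(\tau\ge T)\le\frac{\Delta\RH}{\delta T}.
\end{equation}
This completes the proof of part (3).
\end{proof}

\section{Proof of the Positive Result in the Application}\label{sec:pos}

Constants in this section depend only on $f$ and $t$. Let $\ell_0=0$ if $k=O(\sqrt{p\log p})$, and $\ell_0=\lceil k^2/(20p)\rceil$ if $k=\omega(\sqrt{p\log p})$. Put $\X'=\{x:m(x)\ge\ell_0\}$.

\subsection{Verifying Assumption~\ref{ass:tree}}
Since $f'$ is nondecreasing, $f'(z)\ge cz^{t-1}$ on all of $[0,1]$ for some $c>0$. Hence, for $\ell_0\le m<k$,
\[
\lambda\Bigl(f\Bigl(\frac{m+1}k\Bigr)-f\Bigl(\frac mk\Bigr)\Bigr)\ge\frac{c\lambda(\ell_0+1)^{t-1}}{tk^t}=:2\delta .
\]
Thus $\delta=\Theta(\lambda\ell_{p,k}^{t-1}/k^t)$, and $k\delta^2=\Omega(C^2\log p)$.

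\begin{lemma}\label{lem:swaps}
With high probability, every $x\in\X'$ with $r=k-m(x)\ge1$ has at least $r^2/2$ neighbors $y$ with $m(y)=m(x)+1$ and $H(y)\ge H(x)+\delta$.
\end{lemma}

\begin{proof}
The swaps that increase $m(x)$ are the edges of the complete bipartite graph between $x\setminus v^*$ and $v^*\setminus x$, which splits into $r$ perfect matchings. If the claim fails at $x$, then more than half of these swaps have $g_y-g_x<-\delta$. So some $j=\lceil r/2\rceil$ pairwise disjoint swaps do.

For disjoint swaps, the increments $g_y-g_x$ have variance $2f(1)-2f(1-1/k)=O(1/k)$ and covariance $f(1)-2f(1-1/k)+f(1-2/k)=O(1/k^2)$. The sum of $j$ of them is therefore a centered Gaussian of variance $O(j/k)$. It lies below $-j\delta$ with probability at most $e^{-\Omega(jk\delta^2)}\le p^{-5r}$, for $C$ large. There are at most $p^{2r}$ choices of $x$ and $p^{2r}$ choices of the swaps, and $\sum_{r\ge1}p^{-r}=o(1)$.
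\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}
Fix $W$ such that Lemma~\ref{lem:swaps} applies and $\max_x|g_x|=O(\sqrt{k\log p})$. The latter has high probability by a union bound. As $\lambda\ge C\sqrt{k\log p}$, we have $\RH=O(\lambda)$.

The subgraph induced by $\X'$ has maximum degree $\Delta=k(p-k)$ and satisfies Assumption~\ref{ass:tree}. For $C$ large we have $\beta\delta\ge4\log p$, so $\kappa\ge\beta\delta/2\to\infty$. Let $\Lambda=\Delta\lambda/\delta=\Theta(k^{t+1}p/\ell_{p,k}^{t-1})$ and $n=\min\{T,\lceil p\Lambda\rceil\}$. Then $n=\omega(\Lambda)$, and $n$ is at most polynomial in $p$. By \eqref{eq:hit} with $T_0=O(\Lambda)$, or by \eqref{eq:greedy}, the Metropolis chain on $\X'$ hits $v^*$ by time $n$ with high probability.

The chain on $G_{p,k}$ can be coupled to agree with this one until the time $\sigma$ at which it leaves $\X'$. We claim that $\sigma>n$ with high probability. This is trivial if $\ell_0=0$. Otherwise $\ell_0=\omega(\log p)$, and $m(X_0)\ge2\ell_0$ with high probability by Chebyshev's inequality. Fix such a start.

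When $\ell_0\le m\le2\ell_0$, the overlap $m$ decreases with probability at most $m/k\le k/(6p)$. By Lemma~\ref{lem:swaps}, it increases with probability at least $(k-m)^2/(2\Delta)\ge k/(3p)$. So $2^{-m}$ does not increase in expectation. When $m>2\ell_0$, the next value of $2^{-m}$ is at most $4^{-\ell_0}$. Therefore
\[
2^{-\ell_0}\,\PP(\sigma\le n)\le\E\,2^{-m(X_{n\wedge\sigma})}\le(n+1)4^{-\ell_0},
\]
which proves the claim. Thus $\tau\le T$ with high probability.

Every $x\notin\X'$ has $m(x)\le k/2$, so $f(m(x)/k)\le f(1)/2$ by convexity, and $H(v^*)-H(x)\ge\lambda f(1)/4$ for $C$ large. Hence $v^*$ is the unique maximizer on $\X_{p,k}$, which settles the case $\beta=\infty$. For finite $\beta$, we apply \eqref{eq:mass} on $\X'$ and use $\beta\lambda\ge Ck\log p$ to get
\[
\frac{1-\pi_\beta(v^*)}{\pi_\beta(v^*)}\le\frac1{e^\kappa-1}+p^ke^{-\beta\lambda f(1)/4}=o(1).
\]
Inequality \eqref{eq:stay}, which uses only stationarity, finishes the proof. \qed

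\section{Proof of the Negative Result for Sparse Tensor PCA}\label{sec:neg}

\subsection{Proof Strategy}
Here $g_x=g_x(W)$, where $g_x(w)=k^{-t/2}\langle w,x^{\otimes t}\rangle$. We replace the signal by a linear reward for overlap, and let
\[
\hat x=\operatorname*{arg\,max}_{x\in\X_{p,k}}\{g_x+h\,m(x)\},\qquad h=(2\log N)^{-1/2}.
\]
The maximizer is almost surely unique. We show that $\hat x$ has essentially the overlap of a random set, despite the reward. Reaching a much larger overlap $\ell$ must then cost about $h\ell$ in noise, which creates a bottleneck if the true signal at overlap $\ell$ is smaller than that.

\subsection{An Auxiliary Lemma}
We use Pr\'ekopa's theorem \cite{Pre}: if $\psi:\R^a\times\R^b\to[0,\infty)$ is log-concave, then so is $u\mapsto\int\psi(u,w)\,dw$. In particular, $u\mapsto\PP(W+u\in K)$ is log-concave for every closed convex set $K$.

\begin{lemma}\label{lem:bonus}
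For every $x\in\X_{p,k}$ we have $\PP(\hat x=x)\le e^{m(x)}/N$. Consequently, $\E\,m(\hat x)\le7k^2/p$.
\end{lemma}

\begin{proof}
Fix $x$ and write $m=m(x)$. Consider the convex set $K=\{w:g_x(w)\ge g_y(w)\text{ for all }y\}$, and let $\varphi(u)=\PP(W+u\in K)$. By symmetry, $\varphi(0)=1/N$. For $s\subseteq x$, define the tensor $u_s=hk^{1-t/2}\,s\otimes x^{\otimes(t-1)}$, so that
\[
g_y(u_s)=h\,|y\cap s|\,\bigl(|y\cap x|/k\bigr)^{t-1}.
\]
For $s=x\cap v^*$ this is at most $h\,m(y)$, with equality at $y=x$. Hence $\hat x=x$ implies $W+u_{x\cap v^*}\in K$.

The permutations of $[p]$ that preserve $x$ also preserve $K$ and the law of $W$. So $\varphi(u_s)$ takes the same value for all $m$-subsets $s$ of $x$. The average of these $u_s$ is $\bar u=hmk^{-t/2}x^{\otimes t}$, which has norm $hm$. By log-concavity,
\[
\PP(\hat x=x)\le\varphi(u_{x\cap v^*})\le\varphi(\bar u).
\]
If $m=0$, this is the first claim. Otherwise, H\"older's inequality with exponents $1+1/r$ and $1+r$ gives
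\[
\varphi(\bar u)=\E\bigl[\mathbf 1_K(W)e^{\langle\bar u,W\rangle-\|\bar u\|^2/2}\bigr]
\le N^{-\frac r{1+r}}e^{r\|\bar u\|^2/2}
\le\frac1N\exp\Bigl(\frac1{2h^2r}+\frac{rh^2m^2}2\Bigr),
\]
and the choice $r=1/(h^2m)$ makes the right side $e^m/N$.

For the second claim, note that $e^{2m(x)}\le8^{m(x)}=\sum_{s\subseteq x\cap v^*}7^{|s|}$. A uniformly random $x$ contains a given $s$ with probability at most $(k/p)^{|s|}$. By Jensen's inequality,
\[
e^{\E m(\hat x)}\le\E e^{m(\hat x)}\le\frac1N\sum_xe^{2m(x)}\le(1+7k/p)^k\le e^{7k^2/p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}
Set
\[
L=\Bigl(\frac{hk^t}{4\lambda}\Bigr)^{1/(t-1)},\qquad \ell=\min\{k,\lfloor L\rfloor\}.
\]
It suffices to show that, with high probability,
\begin{equation}\label{eq:neck}
\frac{\pi_\beta(m=\ell)}{\pi_\beta(m\le\ell)}\le N^{-1/2}\qquad\text{for all }\beta\ge\beta_0 .
\end{equation}
Indeed, by stationarity the law of each $X_s$ is pointwise at most $\pi_\beta/\pi_\beta(m\le\ell)$. The overlap changes by at most one per step, so the chain visits $\{m=\ell\}$ by time $\tau$. A union bound over $0\le s\le N^{1/4}$ then gives the theorem.

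Since $\log N=\Theta(k\log(p/k))$, the condition on $\lambda$ says that $L=\omega(\max\{1,k^2/p\})$. As $k=o(p)$, it follows that $\ell=\omega(k^2/p)$. By Lemma~\ref{lem:bonus} and Markov's inequality, $m(\hat x)\le\ell/4$ with high probability. On this event, the definition of $\hat x$ gives
\begin{equation}\label{eq:gap}
g_y\le g_{\hat x}-\tfrac34h\ell\qquad\text{whenever }m(y)=\ell .
\end{equation}

\medskip
\textbf{Case 1: $L\le k$.}
The choice of $L$ gives $\lambda(\ell/k)^t\le h\ell/4$. By \eqref{eq:gap}, $H(y)\le H(\hat x)-h\ell/2$ whenever $m(y)=\ell$. So the ratio in \eqref{eq:neck} is at most $Ne^{-\beta_0h\ell/2}$. This is at most $N^{-1/2}$ for large $p$, because
\[
\beta_0h\ell=\Theta\Bigl(\beta_0\,\lambda^{-\frac1{t-1}}\bigl(k/\log(p/k)\bigr)^{\frac t{2(t-1)}}\Bigr)=\omega\bigl(k\log(p/k)\bigr).
\]

\medskip
\textbf{Case 2: $L>k$.}
Now $\ell=k$ and $\lambda<hk/4$, and the ratio in \eqref{eq:neck} is $\pi_\beta(v^*)$. Let $M$ and $\bar g$ be the maximum and the average of the $g_x$. By \eqref{eq:gap}, $M-g_{v^*}\ge3\lambda$.

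Disjoint sets $x$ give $\lfloor p/k\rfloor$ independent standard Gaussians $g_x$, so $M\to\infty$ in probability. The variables $g_{v^*}$ and $\bar g$ are centered and have variance at most one. Hence also $M-g_{v^*}\ge3(g_{v^*}-\bar g)$ with high probability. Averaging the two lower bounds with weights $2/3$ and $1/3$ gives $M+\bar g\ge2(\lambda+g_{v^*})=2H(v^*)$.

The partition function $Z=\sum_xe^{\beta H(x)}$ is at least $e^{\beta M}$, and by Jensen's inequality it is at least $Ne^{\beta\bar g}$. Thus $Z^2\ge Ne^{2\beta H(v^*)}$ for every $\beta\ge0$, which is \eqref{eq:neck}. \qed

\begin{thebibliography}{LMRRW24}

\bibitem[And55]{And} T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 1955.

\bibitem[BWZ20]{BWZ} G. Ben Arous, A. S. Wein and I. Zadik. Free energy wells and overlap gap property in sparse PCA. arXiv:2006.10689, 2020.

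\bibitem[CSZ24]{CSZ} Z. Chen, C. Sheehan and I. Zadik. On the low-temperature MCMC threshold: the cases of sparse tensor PCA, sparse regression, and a geometric rule. arXiv:2408.00746, 2024.

\bibitem[CZ24]{CZ} H. Chang and Q. Zhou. Dimension-free relaxation times of informed MCMC samplers on discrete spaces. arXiv:2404.03867, 2024.

\bibitem[GZ22]{GZ} D. Gamarnik and I. Zadik. Sparse high-dimensional linear regression. Estimating squared error and a phase transition. \emph{Ann. Statist.} 50, 2022.

\bibitem[KL99]{KL} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem[LMRRW24]{LMRRW} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. arXiv:2405.20849, 2024.

\bibitem[LP17]{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

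\bibitem[Mud66]{Mud} G. S. Mudholkar. The integral of an invariant unimodal function over an invariant convex set---an inequality and applications. \emph{Proc. Amer. Math. Soc.} 17, 1966.

\bibitem[Pey08]{Pey} R. Peyre. A probabilistic approach to Carne's bound. \emph{Potential Anal.} 29, 2008.

\bibitem[Pr\'e73]{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.

\bibitem[SD26]{SD} D. Skachkov and Y. Dorn. Single-vertex Metropolis on minor-free graphs: a general EPTAS. arXiv:2611.22023, 2026.

\bibitem[YWJ16]{YWJ} Y. Yang, M. J. Wainwright and M. I. Jordan. On the computational complexity of high-dimensional Bayesian variable selection. \emph{Ann. Statist.} 44, 2016.

\bibitem[ZC23]{ZC} Q. Zhou and H. Chang. Complexity analysis of Bayesian learning of high-dimensional DAG models and their equivalence classes. \emph{Ann. Statist.} 51, 2023. arXiv:2101.04084.

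\bibitem[ZS22]{ZS} Q. Zhou and A. Smith. Rapid convergence of informed importance tempering. \emph{AISTATS}, 2022. arXiv:2107.10827.

\end{thebibliography}

\end{document}
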